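\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\bbf{\mathbb{F}}
\def\one{\mathbf{1}}
\begin{document}
\title{Subgroup growth of the Gupta--Sidki groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term of the subgroup growth of every Gupta--Sidki $p$-group. If $s_n$ is the number of its subgroups of index at most $n$, then $\log_p s_n/(\log_p n)^2$ tends to $4/5$ for $p=3$, and to $(p^2-p+1)^2/(4p^2(p-1))$ for $p\geq5$. We also prove that the corresponding limit exists for a large class of branch groups, which includes the first Grigorchuk group.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and consider the rooted tree of words over $\bbf_p$. Let $a$ be the automorphism which adds $1$ to the first letter. For a nonzero vector $(e_1,\dots,e_{p-1})$ over $\bbf_p$, let $b$ fix the first level and act on the subtrees at $0,1,\dots,p-1$ as
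\[ b=(b,a^{e_1},\dots,a^{e_{p-1}}). \]
The group $\Gamma=\langle a,b\rangle$ is called a GGS group. The vector $(1,-1,0,\dots,0)$ gives the infinite $p$-group of Gupta and Sidki \cite{GS}. We allow every vector such that
\begin{equation}\label{vec}
\sum_i e_i=0,\qquad \sum_i ie_i\neq0.
\end{equation}

For a finitely generated group $G$ write $s_n(G)$ for the number of subgroups of index at most $n$; the general theory of this function is in \cite{LS}. Barnea and Schlage-Puchta \cite{BS} proved that the Gupta--Sidki groups and the Grigorchuk group have subgroup growth of type $n^{\log n}$. The constants in their upper and lower bounds do not agree, and this leaves open both the existence and the value of the leading coefficient. Put
\[ \kappa=5 \ \text{ if } p=3, \qquad \kappa=\frac{p^2}{p-1}\ \text{ if } p\geq5. \]

\begin{theorem}\label{main}
Let $\Gamma$ be the Gupta--Sidki $p$-group, or any GGS group satisfying (\ref{vec}). Then
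\[ \lim_{n\to\infty}\frac{\log_p s_n(\Gamma)}{(\log_p n)^2}=\frac{(\kappa-1)^2}{4\kappa}
=\begin{cases} 4/5 & \text{if } p=3,\\[2pt] \dfrac{(p^2-p+1)^2}{4p^2(p-1)} & \text{if } p\geq5.\end{cases} \]
\end{theorem}

The existence of the limit is a more general phenomenon. Let $G$ be a group of automorphisms of the $q$-regular rooted tree. It is \emph{self-similar} if it contains all the sections of its elements. For $K\leq G$ and a vertex $v$, let $K_v$ be the copy of $K$ which acts on the subtree at $v$ and trivially elsewhere, and put $K^{(n)}=\prod_{|v|=n}K_v$. Call $G$ \emph{admissible} if it is a finitely generated self-similar $p$-group with a normal subgroup $K\neq1$ of finite index such that
\[ K_v\leq K\ \text{ for all } v,\qquad K^{(\nu)}\leq K'\ \text{ for some }\nu\geq1. \]
Every finitely generated regular branch $p$-group with the congruence subgroup property is admissible. The first Grigorchuk group is an example, with $p=q=2$; see \cite{BGS}.

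\begin{theorem}\label{exist}
For every admissible group $G$ the limit
\[ \gamma(G)=\lim_{n\to\infty}\frac{\log_p s_n(G)}{(\log_p n)^2} \]
exists, and $0<\gamma(G)<\infty$.
\end{theorem}

We do not compute $\gamma(G)$ for the Grigorchuk group. What makes the computation possible in Theorem \ref{main} is the following sharp inequality, the main new ingredient of the paper.

\begin{theorem}\label{comm}
Let $\Gamma$ be as in Theorem \ref{main} and let $K=\Gamma'$. Every subgroup $S$ of finite index in $K$ satisfies
\[ [K:S']\leq p^{\kappa-1}[K:S]^{\kappa}. \]
Equality holds for subgroups of arbitrarily large index.
\end{theorem}

The proof is an induction down the tree. For the induction to close we have to estimate $[S,R]$ for every group $R$ between $S$ and its normalizer, with a bound which depends on the image of $R$ in $\Gamma/\Gamma'$.

To pass from Theorem \ref{comm} to Theorem \ref{main} we show that, up to a negligible factor, it is enough to count subgroups inside abelian sections. A reduction to abelian groups was used for congruence subgroups by Goldfeld, Lubotzky and Pyber \cite{GLP}. Here we need one which is valid in all finite $p$-groups. Say that two subgroups are \emph{$f$-close} if their intersection has index at most $p^f$ in each of them.

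\begin{theorem}\label{sections}
Given a prime $p$ and $\epsilon>0$, there is an integer $f$ such that the following holds for all large $m$. Every $p$-group $P$ of order at most $p^m$ has a family of at most $p^{\epsilon m^2}$ abelian sections $A/N$, such that each subgroup of $P$ is $f$-close to a subgroup $H_1$ with $N\leq H_1\leq A$ for some member of the family.
\end{theorem}

Its proof records a few well chosen elements of each subgroup. This idea goes back to Sims \cite{Si} in group enumeration and to Kleitman and Winston \cite{KW} in graph theory.

Section \ref{upper} derives the upper bound in Theorem \ref{main} from Theorem \ref{comm}, and proves Theorem \ref{sections}. The inequality of Theorem \ref{comm} is proved in Section \ref{key}. Section \ref{lower} contains the lower bounds and finishes the proofs of Theorems \ref{main}--\ref{comm}.

\section{The upper bound: reduction to Theorem \ref{comm}}\label{upper}

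\subsubsection*{Notation}

From now on logarithms are to the base $p$, and automorphisms act on the right. In this section $G$ is admissible, and implied constants may depend on $G$ and $K$. All finite quotients of subgroups of $G$ are $p$-groups, hence nilpotent. We use two consequences of this, for subgroups of finite index in $G$:
\medskip

(F1) If $S\leq R$ and $SR'=R$, then $S=R$.

(F2) If $S\leq L$ are normal in $R$ and $S[L,R]=L$, then $S=L$.
\medskip

Let $N$ be a subgroup of a direct power $K\times\dots\times K$ whose coordinates have been ordered. The $i$-th \emph{leading projection} of $N$ is the projection to coordinate $i$ of the group of elements of $N$ which are trivial in all earlier coordinates. The index of $N$ is the product of the indices of its leading projections.

The first level stabilizer of $G$ embeds in $G\times\dots\times G$, so $\lambda=\log[K:K^{(1)}]$ is finite. By a \emph{subtree} we mean a finite set $D$ of vertices closed under taking ancestors. Let $\partial D$ be the set of vertices outside $D$ whose parent is in $D$ (the root, if $D$ is empty), and put $K_D=\prod_{v\in\partial D}K_v$. Adding one vertex at a time we find
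\begin{equation}\label{cut}
|\partial D|=(q-1)|D|+1,\qquad \log[K:K_D]=\lambda|D|.
\end{equation}

\subsubsection*{The reductions}

Put $g=\log[G:K]$. A subgroup $H$ of index at most $p^k$ in $G$ is generated by $H\cap K$ and $g$ cosets of $H\cap K$. Hence
\begin{equation}\label{GK}
s_{p^k}(K)\leq s_{p^{k+g}}(G),\qquad s_{p^k}(G)\leq p^{g(k+g)}s_{p^k}(K).
\end{equation}
All indices are powers of $p$. So it suffices to study $\log s_{p^k}(K)/k^2$.
\bigskip

\textbf{Step 1.} We first place each subgroup in a finite group of order $p^{O(k)}$.

\begin{lemma}\label{level}
If $H$ has index $p^k$ in $K$, then $D(H)=\{v : K_v\not\leq H\}$ is an $H$-invariant subtree with at most $q^\nu(2\nu k+1)$ vertices.
\end{lemma}

\textbf{Proof:} The set is closed under ancestors. It is $H$-invariant because $(K_v)^h=K_{v^h}$.

Order the alphabet. Let $L_v^+$ be the product of the $K_w$, where $w$ runs over the later siblings of $v$ and of its ancestors. Let $S_v\leq K$ be the projection of $H\cap(K_v\times L_v^+)$ to $K_v\cong K$, and put $j_v=\log[K:S_vK^{(1)}]$. The leading projections of $S_v\cap K^{(1)}$ are the groups $S_w$, with $w$ a child of $v$. Therefore
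\[ \log[K:S_v]=j_v+\sum_{w}\log[K:S_w], \]
and it follows that $\sum_v j_v\leq k$.

Suppose that $j_w=0$ for $v$ and all its descendants at distance less than $n$. Induction on $n$, using the leading projections, gives $S_vK^{(n)}=K$. For $n=\nu$ this implies $S_v=K$, by (F1). Thus $S_v=K$ for all but at most $\nu k$ vertices.

The same is true for the reverse order of the alphabet, with groups $L_v^-$ in place of $L_v^+$. Now $K_v$, $L_v^+$ and $L_v^-$ have disjoint supports. If both projections at $v$ are onto, taking commutators gives $K_v'\leq H$. Then $K_w\leq H$ for every descendant $w$ of $v$ at distance $\nu$. There are at most $2\nu k$ other vertices $v$, and the bound follows. $\square$
\medskip

With $D=D(H)$, the group $H/K_D$ is a subgroup of $P_D=N_K(K_D)/K_D$. There are $2^{O(k)}$ possibilities for $D$, and $|P_D|\leq p^{O(k)}$ by (\ref{cut}). A group of order $p^m$ has at most $p^{m^2}$ subgroups, so we recover the estimate
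\begin{equation}\label{crude}
\log s_{p^k}(K)=O(k^2).
\end{equation}

\textbf{Step 2.} For a finite abelian $p$-group $B$ put $r_i(B)=\dim p^{i-1}B/p^iB$, and write $r_i=r_i(B)$. Let $j_1\geq j_2\geq\dots\geq0$ be integers with $j_i\leq r_i$. By Birkhoff's formula (see \cite{Bu}) and duality, the number of subgroups $C$ with $r_i(B/C)=j_i$ for all $i$ is
\[ \prod_i p^{j_{i+1}(r_i-j_i)}\binom{r_i-j_{i+1}}{j_i-j_{i+1}}_p. \]
A Gaussian coefficient $\binom{n}{h}_p$ lies between $p^{h(n-h)}$ and $4p^{h(n-h)}$. So the logarithm of this number is at least $\sum j_i(r_i-j_i)$, and exceeds it by $O(\sum j_i)$.

Define $F(k)$ to be the maximum of $\sum j_i(r_i-j_i)$, taken over all abelian sections $B=A/N$ with $N$ of finite index in $K$, and all such sequences with
\[ \log[K:A]+\sum j_i\leq k. \]
Then $F(k)\leq\log s_{p^k}(K)$. Moreover there are $2^{O(k)}$ sequences, so any one abelian section contains at most $p^{F(k)+O(k)}$ subgroups of index at most $p^k$ in $K$.
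\bigskip

\textbf{Step 3.} In a group of order at most $p^m$, at most $p^{2fm}$ subgroups are $f$-close to a given one. Indeed, we reach any of them by passing at most $f$ times to a maximal subgroup and then adjoining $f$ elements.

Apply Theorem \ref{sections} to each $P_D$, with $m=O(k)$. The subgroup $H_1$ attached to $H$ has index at most $p^{k+f}$ in $K$. Together with Step 2 this shows that for every $\epsilon>0$ there is $f$ such that, for all large $k$,
\begin{equation}\label{sandwich}
F(k)\leq\log s_{p^k}(K)\leq F(k+f)+\epsilon k^2.
\end{equation}

\textbf{Step 4.} Now let $G=\Gamma$ and $K=\Gamma'$. Lemma \ref{structure} below shows that $\Gamma$ is admissible. Take a section and a sequence as in Step 2, and put $c=\log[K:A]$ and $j=\sum j_i$. Theorem \ref{comm} gives
\[ \sum r_i\leq\log[A:A']\leq(\kappa-1)(c+1). \]
Since $c+j\leq k$, we obtain
\[ \sum j_i(r_i-j_i)\leq j\Big(\sum r_i-j\Big)\leq j\big((\kappa-1)(k+1)-\kappa j\big)\leq\frac{(\kappa-1)^2}{4\kappa}(k+1)^2. \]
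By (\ref{GK}) and (\ref{sandwich}), the upper bound in Theorem \ref{main} follows from Theorems \ref{comm} and \ref{sections}. $\square$

\subsection{Proof of Theorem \ref{sections}}

We quote three results, for a finite group $X$.
\medskip

(a) (Schlichting \cite{Sch}, Bergman--Lenstra \cite{BL}.) If $Y\leq X$ and $[Y:Y\cap Y^x]\leq n$ for all $x\in X$, then there is $N\lhd X$ with $[Y:Y\cap N]$ and $[N:Y\cap N]$ bounded in terms of $n$.

(b) (Elashiry--Passman \cite{EP}.) Suppose that for any $x_1,\dots,x_n\in X$, two different orderings of these elements have the same product. Then $X$ has a characteristic subgroup $Y$ with $[X:Y]$ and $|Y'|$ bounded in terms of $n$.

(c) (Detomi--Shumyatsky \cite{DS}.) Suppose that random elements of $B\leq X$ and of $X$ commute with probability at least $1/n$. Then there are $T\lhd X$ and $B_0\leq B$ with $[X:T]$, $[B:B_0]$ and $|[T,B_0]|$ bounded in terms of $n$.
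\medskip

Fix an integer $\ell>2/\epsilon$. In this proof `bounded' means bounded in terms of $p$ and $\ell$, and implied constants depend only on these. Let $H\leq P$.

Choose $s\geq0$ and $Y=\langle y_1,\dots,y_s\rangle\leq H$ so that $\log|Y|-\ell s$ is as large as possible. Then $s\leq m/\ell$, and
\[ [\langle Y,h_1,\dots,h_n\rangle:Y]\leq p^{\ell n}\qquad\text{for all } n \text{ and all } h_1,\dots,h_n\in H. \]
In particular $[Y:Y\cap Y^h]\leq p^\ell$ for $h\in H$. By (a) there is $N_0\lhd H$ which is $f_0$-close to $Y$, with $f_0$ bounded.

Any $n$ elements of $H/N_0$ generate a group of order at most $p^{\ell n+f_0}$. For a bounded $n$ this is less than $n!$, so (b) applies to $H/N_0$. We obtain normal subgroups $N_0\leq N_1\leq H_0$ of $H$ such that $[H:H_0]$ and $[N_1:N_0]$ are bounded and $B=H_0/N_1$ is abelian.

Let $Q=N_P(N_1)/N_1$. Choose $u\geq0$ and $z_1,\dots,z_u\in B$ so that $X=C_Q(z_1,\dots,z_u)$ maximizes $\log[Q:X]-\ell u$. Then $u\leq m/\ell$ and $B\leq X$, and every element of $B$ has at most $p^\ell$ conjugates in $X$. Take $T$ and $B_0$ from (c), and put $B_1=B_0\cap T$ and $M=[T,B_1]$. The group $M$ is normal in $T$ and has bounded order, and $B_1M/M$ is central in $T/M$.

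Let $N$, $H_1$ and $A$ be the preimages in $N_P(N_1)$ of $M$, $B_1M$ and $Z(T/M)$ respectively. Then $N\leq H_1\leq A$ and $A/N$ is abelian. The preimage of $B_1$ has bounded index in both $H$ and $H_1$, so these two groups are $f$-close with $f$ bounded.

The section $A/N$ is determined by $Y$, $N_1$, $X$, $T$ and $M$. Choosing them in this order, there are at most $p^{m^2/\ell}$ possibilities for each of $Y$ and $X$, and $p^{O(m)}$ for each of the others. The total is less than $p^{\epsilon m^2}$ for large $m$. $\square$

\section{Theorem \ref{comm}: generalities}\label{key}

Let $\Gamma$ satisfy (\ref{vec}). Put $K=\Gamma'$ and $L=[K,\Gamma]$, and let $\Sigma$ be the stabilizer of the first level. The first condition in (\ref{vec}) makes $\Gamma$ a $p$-group \cite{GS,V}. The second implies that the defining vector is not symmetric. We quote from \cite{FZ} that then
\[ \Gamma/K\cong\bbf_p^2,\qquad [K:L]=p,\qquad \Sigma'=K^{(1)}. \]
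Let $\alpha,\beta:\Gamma\to\bbf_p$ be the exponent sums in $a$ and in $b$, so that $\Sigma=\ker\alpha$. Identify $K/L$ with $\bbf_p$ in such a way that $[g,h]$ becomes $\alpha(g)\beta(h)-\alpha(h)\beta(g)$.

Let $W=\bbf_p[t]/(t^p-1)$, and view $x=\sum x_it^i$ as the vector $(x_i)$. The ideals of $W$ are the powers of $I=(t-1)W=\{x:\sum x_i=0\}$. The smallest nonzero one is spanned by $\one=(1,\dots,1)$. By (\ref{vec}), the element $E(t)=\sum e_it^i$ generates $I$, and so does $E(t)-E(t^{-1})$. Multiplication by $E$ has kernel $\bbf_p\one$, and
\[ EI=I^2=\Big\{y:\sum y_i=\sum iy_i=0\Big\}. \]
This space projects onto any $p-2$ coordinates. Hence
\begin{equation}\label{mds}
\text{any $p-2$ of the functionals $x\mapsto(Ex)_i$ are independent on $I$.}
\end{equation}

For $g=(g_0,\dots,g_{p-1})\in\Sigma$ put $\tau(g)=(\beta(g_i))_i\in W$. Checking on the conjugates of $b$, which generate $\Sigma$, we see that
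\[ (\alpha(g_i))_i=E\,\tau(g),\qquad \beta(g)=\sum_i\beta(g_i). \]
So $\tau$ induces isomorphisms $\Sigma/K^{(1)}\cong W$ and $K/K^{(1)}\cong I$. Conjugation by $h\in\Gamma$ acts on $W$ as multiplication by $t^{\alpha(h)}$. In particular $\tau(L)=I^2$, and comparing indices gives $K^{(1)}\leq L$.

For $g,h\in\Sigma$, the image of $[g,h]$ in $K^{(1)}/L^{(1)}\cong W$ is $\omega(\tau(g),\tau(h))$, where
\[ \omega(x,y)_i=(Ex)_iy_i-(Ey)_ix_i. \]

\begin{lemma}\label{structure}
The group $K$ projects onto $\Gamma$ in each coordinate, and $K^{(2)}\leq L^{(1)}\leq K'$. Thus $\Gamma$ is admissible. Moreover:

1. If $p\geq5$ then $K'=K^{(1)}$.

2. If $p=3$ then $\omega(x,y)\neq0$ for all linearly independent $x,y\in W$, and $K/K'$ is elementary abelian of order $3^4$.
\end{lemma}

\textbf{Proof:} The $i$-th projection of $K$ contains $K$. Its image in $\Gamma/K$ consists of the pairs $((Ex)_i,x_i)$ with $x\in I$. These include $(0,1)$, from $x=\one$, and a pair with nonzero first entry. So the projection is $\Gamma$, and $K'\geq[K,K^{(1)}]=L^{(1)}$.

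The group $K'/L^{(1)}$ is the ideal of $W$ spanned by $\omega(I,I)$. The sum of the coordinates of $\omega(x,y)$ is the standard scalar product of $(E(t)-E(t^{-1}))x$ with $y$. For $p\geq5$ we have $I^2\not\subseteq\bbf_p\one=I^\perp$, so this sum is nonzero for some $x,y\in I$. The ideal is then $W$, which proves part 1.

Let $p=3$. Since $\Sigma'=K^{(1)}$, the map $\wedge^2W\to W$ induced by $\omega$ is onto. It is therefore bijective, and $\omega(I,I)$ spans a line. Hence $[K:K']=3^4$. Finally, $K/L^{(1)}$ embeds in a direct power of $\Gamma/L$. The latter has class two and is generated by elements of order $3$, so it has exponent $3$. $\square$
\medskip

By a \emph{pair} $(S,R)$ we mean a subgroup $S$ of finite index in $K$ together with a group $R$ such that $S\leq R\leq N_\Gamma(S)$. Put
\[ c=\log[K:S],\qquad \delta(S,R)=\log[K:[S,R]]-\kappa c. \]
The inequality in Theorem \ref{comm} says that $\delta(S,S)\leq\kappa-1$. Note that $\delta(K,\Gamma)=1$.

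Let $j$ and $j^*$ be the codimensions in $I$ of $V=\tau(S)$ and of $\tau([S,R])$. Put
\[ N=S\cap K^{(1)},\qquad M=[S,R]\cap K^{(1)}. \]
Order the $p$ coordinates; the order is $0,1,\dots,p-1$ unless we say otherwise. Let $S_i$ and $M_i$ be the leading projections of $N$ and $M$, and let $p^{c_i}$ and $p^{d_i}$ be their indices in $K$. Let $R_i$ be the full $i$-th projection of $R\cap\Sigma$.

Then $(S_i,R_i)$ is a pair and $[S_i,R_i]\leq M_i$. We have $c=j+\sum c_i$, and
\begin{equation}\label{rec}
\delta(S,R)=j^*-\kappa j+\sum_i\delta_i,\qquad\text{where }\ \delta_i=d_i-\kappa c_i\leq\delta(S_i,R_i).
\end{equation}
Always $j^*\leq p-1$. By (F1), $R_i=\Gamma$ as soon as $R_i$ maps onto $\Gamma/K$.

\begin{lemma}\label{rot}
Suppose that $\alpha(R)\neq0$. Then $V$ is an ideal, $j^*\leq j+1$, the groups $R_i$ are conjugate in $\Gamma$, and
\[ c_i\leq d_i\leq c_{i+1}\qquad(0\leq i\leq p-2). \]
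\end{lemma}

\textbf{Proof:} Take $x\in R$ with $\alpha(x)=-1$. It normalizes $S$, $N$ and $R\cap\Sigma$. For $y\in\Sigma$, the $i$-th coordinate of $y^x$ is the conjugate of $y_{i+1}$ by an element of $\Gamma$ which does not depend on $y$. This gives the first three assertions, since $\tau([S,R])\supseteq(t-1)V$.

If $y\in N$ is trivial in the coordinates $0,\dots,i$, then $y^{-1}y^x\in M$ is trivial in $0,\dots,i-1$ and has the same $i$-th coordinate as $y^x$. So $M_i$ contains a conjugate of $S_{i+1}$. Also $M_i\leq S_i$. $\square$

\subsection{The case $p\geq5$}

Here $\kappa>p+1$, and we use the identities
\[ (p-1)\kappa=p^2,\qquad p(\kappa-p)=\kappa,\qquad (p-1)(\kappa-p)=p. \]
Define
\[ \theta(R)=\begin{cases}\kappa-1 & \text{if } R\leq K,\\ p-1 & \text{if } \alpha(R)=0,\ \beta(R)\neq0,\\ \kappa-p & \text{if } \alpha(R)\neq0.\end{cases} \]
These values satisfy $1<\kappa-p<p-1<\kappa-1$.

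\begin{proposition}\label{big}
Let $p\geq5$. Every pair satisfies $\delta(S,R)\leq\theta(R)$. If $R=\Gamma$ and $S\neq K$, then $\delta(S,R)\leq0$.
\end{proposition}

\textbf{Proof:} We use induction on $c$. If $S=K$ then $[S,R]\geq K^{(1)}$, so $\delta(S,R)=j^*$. This is at most $p-1$, and at most $1$ when $\alpha(R)\neq0$.

Let $S\neq K$. By (F1) and Lemma \ref{structure} we have $j\geq1$. So $c_i<c$, and the proposition holds for the pairs $(S_i,R_i)$.

Put $Z=\{i:\alpha(R_i)=0\}$ and $z=|Z|$. Then
\[ V\subseteq V_Z:=\{x\in I:(Ex)_i=0\text{ for all }i\in Z\}. \]
The coordinates of $Ex$ sum to zero for every $x\in W$, so $z\neq p-1$. If $z=p$ then $\tau(R\cap\Sigma)\subseteq\bbf_p\one$, and there are two possibilities:
\medskip

(i) $j=p-1$, and $\delta_i\leq\kappa-1$ for all $i$;

(ii) $j=p-2$ and $\one\in V$, so that $\beta(R_i)\neq0$ and $\delta_i\leq p-1$ for all $i$.
\medskip

\textbf{Case A:} $\alpha(R)=0$.

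If $z=p$ then $\beta(R)=0$, so $R\leq K$. In (i) and (ii) respectively, (\ref{rec}) bounds $\delta(S,R)$ by
\[ (p-1)-p^2+p(\kappa-1),\qquad (p-1)-(p^2-\kappa)+p(p-1). \]
Both numbers equal $\kappa-1$.

Suppose that $z\leq p-2$. It is enough to show that $\sum\delta_i\leq\kappa j$, because then $\delta(S,R)\leq p-1$. By (\ref{mds}) we have $j\geq z$. If $j\geq z+1$, then
\[ \sum\delta_i\leq z(\kappa-1)+(p-z)(\kappa-p)\leq\kappa(z+1)\leq\kappa j. \]

It remains to treat $j=z\geq1$. Now $V=V_Z$, which contains $\one$. Hence $\theta(R_i)=p-1$ for $i\in Z$, and $R_i=\Gamma$ for $i\notin Z$. Choose a maximal set $J$ of coordinates outside $Z$ such that $N$ projects onto $\prod_{i\in J}K$, and order the coordinates with $J$ first. For $i\notin Z\cup J$, maximality gives $S_i\neq K$, so $\delta_i\leq0$.

For $i\in J$ we have $c_i=0$. So $\sum_{i\in J}\delta_i$ is the logarithm of the index of the projection of $M$ in $\prod_{i\in J}K$. This projection contains $\prod_{i\in J}L$, as one sees by taking commutators of $N$ with $R$. Since $S'\leq M$, its image in $\bbf_p^J$ contains the restrictions of the vectors $\omega(y,\one)=Ey$ for $y\in V$. The space $EV$ has dimension $p-2-z$ and is supported on the $p-z$ coordinates outside $Z$. Its restriction to $J$ therefore has codimension at most $2$. Altogether
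\[ \sum\delta_i\leq z(p-1)+2\leq z(p+1)\leq\kappa j. \]

\textbf{Case B:} $\alpha(R)\neq0$.

We \textbf{claim} that $\delta_i\leq0$ for at least one $i$.

Suppose not. Lemma \ref{rot} then gives $c_{i+1}>\kappa c_i$ for $0\leq i\leq p-2$. Put $h=(p-1)/2$. As $h+2\leq p-1$ and the $c_i$ are integers,
\begin{equation}\label{fast}
c_{p-1}\geq c_{h+2}>\kappa c_{h+1}\geq\kappa(2c_h+1).
\end{equation}

Conjugation by $R$ shows that the projection of $N$ to $n$ cyclically consecutive coordinates has index $p^{c_0+\dots+c_{n-1}}$, wherever these coordinates are placed. Consequently, the elements of $N$ which are trivial on such an interval project to a subgroup of index $p^{c_n}$ in either adjacent coordinate.

Let $T_+$ and $T_-$ be the projections to coordinate $0$ of the elements of $N$ which are trivial on $\{1,\dots,h\}$ and on $\{-h,\dots,-1\}$ respectively. Both have index $p^{c_h}$. A commutator of elements of these two kinds is trivial in every coordinate except $0$. So $T=T_+\cap T_-$ satisfies $c_{p-1}\leq\log[K:T']$. But $\log[K:T]\leq2c_h<c$, and induction applied to $(T,T)$ gives
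\[ c_{p-1}\leq2\kappa c_h+\kappa-1. \]
This contradicts (\ref{fast}) and proves the claim.

The $R_i$ are conjugate, so $z=0$ or $z=p$. By the claim, at most $p-1$ of the $\delta_i$ are positive. If $z=p$, then in (i) and (ii) respectively we get
\begin{align*}
\delta(S,R)&\leq(p-1)-p^2+(p-1)(\kappa-1)=0,\\
\delta(S,R)&\leq(p-1)-(p^2-\kappa)+(p-1)^2=\kappa-p.
\end{align*}
If $z=0$, then
\[ \delta(S,R)\leq j+1-\kappa j+(p-1)(\kappa-p)\leq p+2-\kappa<1. \]
Finally, if $R=\Gamma$ then every $R_i$ is $\Gamma$, so $\delta_i\leq1$ and
\[ \delta(S,R)\leq j+1-\kappa j+(p-1)\leq p+1-\kappa<0. \qquad\square \]

\subsection{The case $p=3$}

Now $\kappa=5$. The argument for the claim above is not available, and we keep track instead of
\[ \rho=\rho(S,R)=\log[R\cap K:S]. \]
Say that $R$ has \emph{rank} $0$, $1$ or $2$ according to the dimension of its image in $\Gamma/K$. Rank $2$ means that $R=\Gamma$.

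\begin{proposition}\label{three}
Let $p=3$. Every pair satisfies
\[ \delta(S,R)\leq\begin{cases}4-\min(\rho,2) & \text{if $R$ has rank } 0,\\ 2-\min(\rho,1) & \text{if $R$ has rank } 1,\\ 1 & \text{if } R=\Gamma,\ S=K,\\ -2 & \text{if } R=\Gamma,\ S\neq K.\end{cases} \]
\end{proposition}

\textbf{Proof:} By Lemma \ref{level}, $S$ contains $K^{(n)}$ for some $n$, and we use induction on $n$. If $n\geq1$ then $S_i\geq K^{(n-1)}$. If $S=K$ then every $(S_i,R_i)$ is $(K,\Gamma)$, for which the assertion is known. So in all cases we may assume the proposition for the pairs $(S_i,R_i)$.

Put $U=\tau(R\cap K)$ and $\rho_i=\rho(S_i,R_i)$. The leading projections of $R\cap K^{(1)}$ lie in the groups $R_i\cap K$. Hence
\begin{equation}\label{rho}
\rho\leq\sum\rho_i\qquad\text{whenever } U=V.
\end{equation}
A nonzero $x\in I$ gives a nonzero pair $((Ex)_i,x_i)$ for every $i$, because either $x$ or $Ex$ is a nonzero constant vector. Therefore, if $R\cap\Sigma\leq K$, every $R_i$ has rank $\dim U$. If $U=I$, then $R_i=\Gamma$ for all $i$ without this assumption. In (\ref{rec}) the term $j^*-5j$ is at most $2$, $-3$, $-8$ for $j=0,1,2$ respectively.
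\medskip

\textbf{Case A:} $R\leq K$.

If $U=0$ then $j=2$, and (\ref{rho}) gives
\[ \delta(S,R)\leq-8+\sum\big(4-\min(\rho_i,2)\big)\leq4-\min(\rho,2). \]

Let $\dim U=1$. If $j=2$ then $\delta(S,R)\leq-2$. If $j=1$ then $U=V$, and
\[ \delta(S,R)\leq-3+\sum\big(2-\min(\rho_i,1)\big)\leq3-\min(\rho,1)\leq4-\min(\rho,2). \]

Let $U=I$. If $j\geq1$ then $\delta(S,R)\leq0$. If $j=0$ and $S\neq K$, then some $S_i\neq K$, and $\delta(S,R)\leq2+1+1-2=2$. If $S=K$ then $\rho=0$, and $\delta(S,R)=4$ by Lemma \ref{structure}.
\medskip

\textbf{Case B:} $\alpha(R)=0$ and $\beta(R)\neq0$.

Choose $x\in\tau(R)\setminus I$. The vector $Ex$ is nonconstant and has sum zero, so it has exactly one zero coordinate. Thus at most one $R_i$ has rank $0$. If $j=2$, this gives $\delta(S,R)\leq-8+4+2+2=0$.

Let $j=1$, and let $v$ span $V$. Every $R_i$ has rank at least $1$. Since $\omega(x,v)\neq0$, some $R_i$ has rank $2$. Hence $\delta(S,R)\leq-3+2+2+1=2$. Suppose that $\rho\geq1$. If $U=I$ then $\delta(S,R)\leq0$. Otherwise some $\rho_i\geq1$ by (\ref{rho}). This lowers the bound for that $\delta_i$ by at least one, and $\delta(S,R)\leq1$.

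Let $j=0$. Then $\tau(R)=W$, so $R=\Sigma$ by (F1). As $\Sigma/K$ is cyclic, $[K,\Sigma]=\Sigma'=K^{(1)}$. Now (F2) gives $S=K$, so $\rho=0$ and $\delta(S,R)=2$.
\medskip

\textbf{Case C:} $\alpha(R)\neq0$.

By Lemma \ref{rot} we have $c_0\leq c_1\leq c_2$, $d_0\leq c_1$ and $d_1\leq c_2$. The groups $R_i\cap K$ all have the same index, which is at most $3^{c_0}$. So $\rho_i\geq c_i-c_0$.

Suppose first that $U=I$; this includes the case $R=\Gamma$. Then $\delta_i\leq1$, and $\delta_i>0$ requires $c_i=0$. If $c_i=c_{i+1}=0$ then $\delta_i=0$. Hence at most one $\delta_i$ is positive, and $j\geq1$ implies $\delta(S,R)\leq-3+1=-2$.

If $U=I$ and $j=0$, then $j^*\leq1$. We get $\delta(S,R)\leq2$ for $S=K$, and $\delta(S,R)\leq1+1-2=0$ for $S\neq K$. When $R=\Gamma$, the condition $j=0$ forces $S=K$ by (F2), since $K^{(1)}\leq L$. So all the required bounds hold for $U=I$.

In the remaining cases $R$ has rank $1$ and $R\cap\Sigma\leq K$. We show that $\delta(S,R)\leq1$.

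Let $\dim U=1$, so that $j\geq1$ and $\delta_i\leq2$. If $c_1=c_0$ then $\delta_0\leq0$. Otherwise $\rho_1,\rho_2\geq1$ and $\delta_1,\delta_2\leq1$. Either way $\delta(S,R)\leq-3+4=1$.

Let $U=0$, so that $j=2$ and $\delta_i\leq4$. If $c_1\leq c_0+1$ then $\delta_0\leq1$. Otherwise $\rho_1,\rho_2\geq2$ and $\delta_1,\delta_2\leq2$. Either way $\delta(S,R)\leq-8+9=1$. $\square$
\medskip

Taking $R=S$ in Propositions \ref{big} and \ref{three} gives the inequality in Theorem \ref{comm}.

\section{The lower bound}\label{lower}

\subsection{Theorems \ref{main} and \ref{comm}}

We first exhibit a subgroup $S$ of index $p^c$ in $K$ with an elementary abelian quotient of rank $(\kappa-1)(c+1)$.

For $p=3$ take $S=K$ and use Lemma \ref{structure}. For $p\geq5$ take $S=\tau^{-1}(\bbf_p\one)$, so that $c=p-2$. Since $E\one=0$, this group fixes the second level of the tree, and $S/K^{(2)}$ embeds in a direct power of $\Gamma/K$. The rank of this quotient is
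\[ 1+p(p-1)=(\kappa-1)(c+1). \]

For a subtree $D$ put $A=\prod_{v\in\partial D}S_v$, where $S_v$ now denotes the copy of $S$ at $v$, and put $x=(c+1)|\partial D|$. Here $q=p$ and $\lambda=p-1$. By (\ref{cut}), $A$ has index $p^{x-1}$ in $K$, and it has an elementary abelian quotient of rank $(\kappa-1)x$. So equality holds for $A$ in Theorem \ref{comm}, and that theorem is proved.

As $D$ varies, $x$ runs through an arithmetic progression. Given a large $k$, let $j=\lfloor(\kappa-1)k/2\kappa\rfloor$, and take the largest $x$ with $x\leq k-j$. Counting the subspaces of codimension $j$ in the quotient of $A$, we find
\[ \log s_{p^k}(K)\geq j\big((\kappa-1)x-j\big)=\frac{(\kappa-1)^2}{4\kappa}k^2+O(k). \]
With (\ref{GK}) and Section \ref{upper}, this proves Theorem \ref{main}. $\square$

\subsection{Theorem \ref{exist}}

Let $G$ be admissible. Take a section $A/N$ and a sequence $(j_i)$ which realize $F(k)$. Place a copy of the section at each of the $n$ vertices of $\partial D$. By (\ref{cut}), the product of the copies of $A$ has index at most $[K:A]^np^{\lambda n}$ in $K$. The new section has invariants $nr_i$. Using the sequence $(nj_i)$ we get
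\[ F(n(k+\lambda))\geq n^2F(k)\qquad\text{for all } n\equiv1\pmod{q-1}. \]
The function $F$ is nondecreasing, so $\liminf_{x\to\infty}F(x)/x^2\geq F(k)/(k+\lambda)^2$ for every $k$. Hence $F(x)/x^2$ converges to the supremum of the numbers on the right. By (\ref{GK}) and (\ref{sandwich}) the limit $\gamma(G)$ exists, and
\begin{equation}\label{formula}
\gamma(G)=\sup_{k\geq1}\frac{F(k)}{(k+\lambda)^2}.
\end{equation}
It is finite by (\ref{crude}). The group $K$ has a quotient of order $p$, so $K^{(1)}$ has a quotient $\bbf_p^2$. Thus $F(\lambda+1)\geq1$, and $\gamma(G)>0$. $\square$

\section{Concluding remarks}

Formula (\ref{formula}) applies to the Grigorchuk group, and each of its abelian sections gives a lower bound for $\gamma(G)$. We have not evaluated the supremum. In Theorem \ref{main} it was enough to bound the order of $S/S'$, because the largest abelianizations turned out to be elementary. In general one may have to control all the invariants $r_i(S/S')$ at once.

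Theorem \ref{comm} exhibits infinitely many extremal subgroups, but they all come from a single one by placing copies of it on the boundary of a subtree. It would be interesting to know whether the optimum is reached in this way in every admissible group. In particular, is $\gamma(G)$ always rational?

\end{document}
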